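# A stochastic Riccati analysis of the rank of deep batch normalised networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batch normalisation is credited with preventing the representations of a deep random network from collapsing onto one direction. For Gaussian weights and finite width, the known guarantees rest on unverified assumptions on the chain of Gram matrices, even when the activation is linear.

We determine the asymptotic rank of linear batch normalised networks without such assumptions. At width $N$, a large batch retains $2\sqrt N+O(N^{1/4})$ singular values, and all the others vanish exponentially fast with the depth. The harmonic mean of the stable rank over the layers is $\sqrt N+O(N^{1/4})$. Batches of rank at most $\sqrt N-3$ satisfy an explicit orthogonality estimate, valid at every depth. We also show that no estimate of that type holds for ReLU networks with large batches. The proofs adapt the sample variance method of Del Moral and Horton for ensemble Kalman filters.

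## 1 Introduction

Batch normalisation [8] centres and rescales each neuron of a network across a batch of inputs. One of its effects is visible before any training. A product of independent Gaussian matrices has distinct Lyapunov exponents [13], so a deep linear network without normalisation sends every batch to an almost rank one matrix (see [11] for a recent scaling limit). With normalisation, simulations show that many directions survive. We ask how many, when the width $N$ is fixed and the depth tends to infinity.

At infinite width the Gram matrix of the batch follows a deterministic recursion, studied by Yang, Pennington, Rao, Sohl-Dickstein and Schoenholz [15]. For the linear activation it converges to a permutation invariant fixed point, so no direction is lost. For ReLU they analyse the recursion locally around that point.

At finite width, sampling errors accumulate along the layers. The closest results are the following.

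Daneshmand, Kohler, Bach, Hofmann and Lucchi [2] consider linear residual networks with a small residual parameter. Under a regularity assumption on the invariant measure, they show that the stable rank, averaged over the layers, is at least of order $\sqrt N$. Their experiments suggest that this is the true order, with or without residual connections.

Daneshmand, Joudaki and Bach [3] consider linear networks without residual connections. They assume that the smallest singular value stays above some $\sigma>0$ at every layer. For a batch of size $n$ they then bound the distance to orthogonality by a decaying term plus a term of order $n/(\sigma\sqrt N)$. Joudaki, Daneshmand and Bach [9] allow nonlinear activations, but assume geometric ergodicity. Meterez et al. [12] avoid such assumptions by taking orthogonal weights and a batch size equal to the width.

For Gaussian weights this leaves two problems open, as far as we know. The first is to prove the $\sqrt N$ law, for which no upper bound and no constant is available. The second is to decide when the non-degeneracy assumed in [3] actually holds. We solve both for linear networks without residual connections.

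Our method comes from filtering. Del Moral and Horton [4] use Gaussian orthogonal invariance to write the sample variance of a scalar ensemble Kalman filter as an autonomous Riccati recursion with $\chi$-square noise (see [5] for the matrix case). They control a random product by comparing each factor with a ratio of consecutive sample variances. The product then telescopes, and the sample size enters only through inverse moments. We treat the neurons of a layer as the ensemble, and apply this idea to the inverse Gram matrix and to the generalised sample variances of every order.

- Theorem 3.1 is an explicit depth-uniform orthogonality estimate. It needs no assumption on the chain.
- Theorem 3.2 and Corollary 3.3 give the asymptotic rank with sharp constants. They locate a phase transition at batch rank $2\sqrt N$, above which the assumption of [3] fails at an exponential rate.
- Theorem 3.4 shows that the infinite-width ReLU recursion has several nondegenerate fixed points. Hence Theorem 3.1 has no ReLU counterpart for large batches.

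## 2 Description of the models

### 2.1 Batch normalised networks

A batch of $n\ge3$ inputs, not all equal, forms the columns of a matrix $X_0$. Let $G=I-\mathbf 1\mathbf 1'/n$. The map $\mathrm{BN}$ replaces each row $h$ of a matrix by $\sqrt n\,hG/|hG|$. The network is
$$X_{\ell+1}=\phi\big(\mathrm{BN}(W_{\ell+1}X_\ell)\big),$$
where the matrices $W_\ell$ have $N$ rows and independent standard Gaussian entries. Biases and the variance of the weights are removed by $\mathrm{BN}$. The activation $\phi$ is the identity, except in Section 3.3 and the Appendix. The normalised Gram matrix is
$$C_\ell=GX_\ell'X_\ell G\,/\,\mathrm{tr}(GX_\ell'X_\ell G).$$
The results on linear networks also hold for the uncentred variant, in which $G=I$.

### 2.2 The Gram matrix chain

Given $X_\ell$, the rows of $W_{\ell+1}X_\ell G$ are independent centred Gaussian vectors with covariance proportional to $C_\ell$. Thus $C_\ell$ is an autonomous Markov chain, whose transition $C\to C^+$ is
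$$C^+=C^{1/2}\,T\,C^{1/2},\qquad T=\frac1N\sum_{i=1}^N\frac{z_iz_i'}{z_i'Cz_i},\tag{1}$$
with independent standard Gaussian vectors $z_i$.

Let $d$ be the rank of $C_0$; for generic inputs of large enough dimension, $d=n-1$. If $d>N$, then $C_1$ has rank $N$ and we restart from there. We may therefore assume $d\le N$. The range of $C_\ell$ is then almost surely constant, and we view $C_\ell$ as a positive definite $d\times d$ matrix.

Formula (1) defines a Feller chain on the compact set $\mathcal S$ of all positive semidefinite $d\times d$ matrices of trace one. This chain preserves the rank almost surely.

### 2.3 Some basic notation

The letter $\iota$ and the symbol $O(\cdot)$ refer to universal constants, which may change from line to line. For a function $F$ on $\mathcal S$ we put
$$DF(C)=\mathbb E F(C^+)-F(C),\qquad \langle F\rangle_L=\frac1L\sum_{\ell<L}F(C_\ell).$$

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $C$, and let $e_k$ be their $k$-th elementary symmetric polynomial, with $e_0=1$ and $e_{d+1}=0$. Set
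$$q=\mathrm{tr}\,C^2,\qquad t_k=\sum_{j>k}\lambda_j,\qquad \rho_k=(k+1)\,\frac{e_{k+1}}{e_k},$$
with $\rho_k=0$ when $e_k=0$.

The number $1/q$ is the stable rank used in [2]. The number $\rho_k$ is the mean relative squared error made by projecting the batch on $k$ of its members chosen by volume sampling [6]. It equals $1-k/d$ when $C=I/d$.

## 3 Statement of the main results

### 3.1 A depth-uniform orthogonality theorem

For $C\succ0$ set
$$\Delta(C)=\frac{\mathrm{tr}\,C^{-1}}{d^2}-1=\frac1d\sum_j\frac{(d\lambda_j-1)^2}{d\lambda_j}.$$
By the Cauchy–Schwarz inequality, $\Delta(C)\ge\|C-I/d\|_1^2$, where $\|\cdot\|_1$ is the trace norm.

**Theorem 3.1.** *If $d\ge2$ and $N\ge(d+3)^2$, then for every $\ell\ge0$,*
$$\mathbb E\,\Delta(C_\ell)\le\Big(1-\frac1{d+2}\Big)^{\ell}\Delta(C_0)+\frac{(d+1)(d+2)}{N-d-1}.$$

The proof is in Section 5.

### 3.2 Rank theorems

Put
$$r=\min\big(d,\lfloor2\sqrt N\rfloor\big),\qquad K=\lfloor4\sqrt N\rfloor.$$

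**Theorem 3.2.** *There is a universal $r_0$ such that the following holds for every batch and width with $r\ge r_0$. Almost surely, as $L\to\infty$:*

1. *every limit point of $\langle q\rangle_L$ equals $\dfrac1r+\dfrac r{4N}+O(r^{-3/2})$;*
2. *for $1\le k\le r$, every limit point of $\langle\rho_k\rangle_L$ equals $\Big(1-\dfrac kr\Big)\Big(1-\dfrac{kr}{4N}\Big)+O(1/r)$;*
3. *for $1\le k\le d\wedge K$, every limit point of $L^{-1}\log e_k(C_L)$ equals $-\dfrac{(k-r)_+^2}{2N}+O(1/r)$.*

**Corollary 3.3.** *If $r\ge r_0$, the following statements hold almost surely.*

1. *The number of eigenvalues of $C_\ell$ that do not tend to zero is $r+O(\sqrt r)$.*
2. *If $r+\iota\sqrt r\le k\le d\wedge K$, then $\limsup_\ell\ell^{-1}\log\lambda_k(C_\ell)\le-(k-r)/(4N)$.*
3. *If $d\ge2\sqrt N$, the limit points of $1/\langle q\rangle_L$ equal $\sqrt N+O(N^{1/4})$. Those of $\langle1/q\rangle_L$ lie between $\sqrt N-\iota N^{1/4}$ and $2\sqrt N+\iota N^{1/4}$.*

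The proofs are in Section 7.

### 3.3 Rectified networks

Let $\phi(x)=x_+$, and view $C_\ell$ as an $n\times n$ matrix. Define
$$\Psi(C)=\frac{\mathbb E(Gu_+u_+'G)}{\mathbb E|Gu_+|^2},\qquad u=\frac h{|h|},\quad h\sim\mathcal N(0,C).$$
The map $\Psi$ is continuous and its denominator is at least $1/4$ (see the Appendix). By the law of large numbers, $C_\ell\to\Psi^\ell(C_0)$ in probability as $N\to\infty$, for each fixed $\ell$. By symmetry, $G/(n-1)$ is a fixed point.

**Theorem 3.4.** *For all sufficiently large $n$, the map $\Psi$ has a fixed point of rank $n-1$ with an eigenvalue larger than $1/10$. The corresponding eigenvector is the first column of $G$.*

In this state a single input carries a fixed proportion of the variance of the batch. Start from each of the two fixed points and let $N\to\infty$ at fixed depth. This rules out any estimate
$$\mathbb E\|C_\ell-C_\star\|\le\epsilon_\ell(C_0)+\epsilon_N'$$
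with $C_\star$ independent of the input, $\epsilon_\ell(C_0)\to0$ and $\epsilon'_N\to0$.

### 3.4 Some comments and comparisons

The threshold comes from the balance proved in Proposition 6.3. In one layer, $\log e_k$ gains $k\alpha-2+2\rho_k$ from the normalisation, where $\alpha$ does not depend on $k$. It loses $k^2/(2N)$ from sampling. A stationary state of rank $m$ therefore has mean $\alpha$ close to $2/m+m/(2N)$, and the chain selects the rank that minimises this expression.

Theorem 3.1 replaces the assumption of [3] by a proved bound on $\mathbb E\,\mathrm{tr}\,C_\ell^{-1}$. Its error term contains no factor $1/\sigma$. The scale $N\asymp d^2$ cannot be improved: for $r_0\le d\le2\sqrt N$, Theorem 3.2 shows that $d\|C_\ell-I/d\|_F^2=dq-1$ averages to $d^2/(4N)+O(d^{-1/2})$.

Corollary 3.3 shows that the infinite-width and infinite-depth limits differ sharply. The former keeps all $d$ directions, whereas a network of width $N$ keeps about $\min(d,2\sqrt N)$.

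Symmetry breaking fixed points were observed numerically in [15] for rapidly growing activations, and heavy-tailed signals were observed in deep normalised ReLU networks in [10]. We know of no earlier proof of Theorem 3.4.

Like the result of [2], Theorem 3.2 concerns averages over layers. We do not prove that the stable rank concentrates at a single layer. We do not treat residual connections, and Theorem 3.4 is our only nonlinear result.

## 4 Some preliminary results

From now on we work in an eigenbasis of $C$.

### 4.1 Symmetric functions

For a set $S$ of indices, put $\tau(S)=\sum_{j\in S}\lambda_j$. When $e_k>0$, we write $\mathbf E_k$ for the average over sets $S$ of size $k$ with probabilities $\prod_{j\in S}\lambda_j/e_k$. Since $e_k(C^+)$ is the sum of the principal minors of order $k$, formula (1) gives
$$e_k(C^+)/e_k(C)=\mathbf E_k\det T_{SS}.\tag2$$

**Lemma 4.1.** *The functions $\rho_k$ are continuous on $\mathcal S$, and $1=\rho_0\ge\rho_1\ge\dots\ge0$. Moreover,*
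$$t_{k-1}^{\,k}\le k!\,e_k=\rho_0\cdots\rho_{k-1},\qquad\rho_k\le(k+1)t_k,\qquad1-\rho_k\le kq.$$
*If $e_k>0$, then $\tau(S)$ has mean $1-\rho_k$ and variance at most $q$ under $\mathbf E_k$.*

*Proof.* Monotonicity follows from Newton's inequalities. Write $k!e_k$ as a sum over ordered tuples of distinct indices. After at most $k-1$ indices have been chosen, the remaining eigenvalues sum to at least $t_{k-1}$, which gives the first bound. Every set of size $k+1$ contains an index larger than $k$, so $e_{k+1}\le t_ke_k$. This gives the second bound, and continuity at the points where $e_k=0$.

Counting each set of size $k+1$ in $k+1$ ways gives $\mathbf E_k(1-\tau(S))=\rho_k$. The probability that $j\in S$ equals $\lambda_jg_j$, where $g_j=e_{k-1}((\lambda_i)_{i\ne j})/e_k$. The $g_j$ are ordered oppositely to the $\lambda_j$, and $\sum_j\lambda_jg_j=k$. Chebyshev's sum inequality with weights $\lambda_j$ yields $1-\rho_k=\sum_j\lambda_j^2g_j\le kq$. If $e_k=0$, then $kq\ge1$.

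Finally, for $i\neq j$ the covariance of $1_{i\in S}$ and $1_{j\in S}$ is a nonnegative multiple of $\tilde e_{k-2}\tilde e_k-\tilde e_{k-1}^2$, where $\tilde e$ omits $\lambda_i$ and $\lambda_j$. This is nonpositive by Newton's inequalities, so the variance is at most $\sum_j\lambda_j^2$. ∎

### 4.2 Inverse moments of Gaussian quadratic forms

Let $z$ be standard Gaussian, and put
$$Q=z'Cz,\qquad w=1/Q,\qquad\Lambda(t)=\mathbb Ee^{-tQ}=\prod_j(1+2t\lambda_j)^{-1/2}.$$
As in [7, 15], the identity $w=\int_0^\infty e^{-tQ}dt$ gives
$$\theta_j:=\mathbb E(wz_j^2)=\theta(\lambda_j),\qquad\theta(x):=\int_0^\infty\frac{\Lambda(t)}{1+2tx}\,dt.$$
By symmetry, $\mathbb E(wz_iz_j)=0$ for $i\ne j$.

Let $\mathcal G=\{C\in\mathcal S:e_{20}(C)\ge\epsilon_0\}$. The universal constant $\epsilon_0$ is fixed in Proposition 6.2, whose proof does not use the next lemma. On $\mathcal G$ we have
$$\Lambda(t)\le\big(1+(2t)^{20}\epsilon_0\big)^{-1/2}.$$
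Hence $\mathbb Ew^p\le\iota$ for $p\le8$, and $\alpha:=\log\mathbb Ew$ is continuous on $\mathcal G$, with values in $[0,\iota]$. We extend $\alpha$ continuously to $\mathcal S$, with values in the same interval.

**Lemma 4.2.** *On $\mathcal G$ we have $1/\theta_j\le1+2\lambda_j$ and $\mathbb Ew^2\le1+\iota q$. For every set $S$,*
$$\sum_{j\in S}\log\theta_j=|S|\,\alpha-2\tau(S)+O(q).\tag3$$
*In addition, for some universal $\iota_1$,*
$$2q\le\alpha+\iota_1(1/N-Dq).\tag4$$

*Proof.* Jensen's inequality for the probability $z_j^2\,d\mathbb P$ gives $1/\theta_j\le\mathbb E(z_j^2Q)=1+2\lambda_j$. Put
$$\beta(x)=e^{-\alpha}\int_0^\infty\frac{t\Lambda(t)}{1+2tx}\,dt.$$
Then $\beta(\lambda_j)=\mathbb E(w^2z_j^2)/\mathbb Ew$, and
$$\theta(x)=e^\alpha(1-2x\beta(x)),\qquad\sum_j\lambda_j\theta_j=\sum_j\lambda_j\beta(\lambda_j)=1.$$
The function $\beta$ is $\iota$-Lipschitz on $[0,1]$, because $\mathbb Ew^3\le\iota$. Hence $|\beta(x)-1|\le\iota(x+q)$.

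Since $\theta_je^{-\alpha}\ge1/\iota$, it follows that $\log\theta_j=\alpha-2\lambda_j+O(\lambda_j^2+q\lambda_j)$. This proves (3). The same identities give
$$1-e^{-\alpha}=2\sum_j\lambda_j^2\beta(\lambda_j).\tag5$$
Thus $e^\alpha\le1+\iota q$, and $\mathbb Ew^2=e^\alpha\beta(0)\le1+\iota q$.

Let $v=\frac12\sum_{i,j}\lambda_i\lambda_j(\lambda_i-\lambda_j)^2$. By (5) and the Lipschitz bound,
$$\alpha\ge2q+\sum_{i,j}\lambda_i\lambda_j(\lambda_i-\lambda_j)\big(\beta(\lambda_i)-\beta(\lambda_j)\big)\ge2q-\iota v.$$
The matrix $C^+$ is an average of $N$ independent rank one projections with mean $\mathrm{diag}(\lambda_j\theta_j)$. Therefore $\mathbb Eq(C^+)\le1/N+\sum_j\lambda_j^2\theta_j^2$. Using $\sum_j\lambda_j(1-\theta_j)=0$, we obtain
$$q-\sum_j\lambda_j^2\theta_j^2=\frac12\sum_{i,j}\lambda_i\lambda_j(\theta_i-\theta_j)\big(\lambda_j-\lambda_i+\lambda_j\theta_j-\lambda_i\theta_i\big).$$
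The function $x\theta(x)$ is increasing. Also $\Lambda(t)\ge e^{-t}$, so $\theta'\le-1/\iota$ on $[0,1]$. The last display is therefore at least $v/\iota$. Thus $v\le\iota(1/N-Dq)$, and (4) follows. ∎

### 4.3 Concentration and averaging

We use the following consequence of the matrix Bernstein inequality [14, Theorem 1.4], applied to $I-\xi_i\xi_i'$. Let $\xi_i$ be independent copies of $\xi\in\mathbb R^k$, with $\mathbb E\xi\xi'=I$ and $\mathbb E(|\xi|^2\xi\xi')\preceq sI$ for some $s\ge1$. Then, for $0<\delta<1$,
$$\mathbb P\Big(\lambda_{\min}\Big(\frac1N\sum_{i\le N}\xi_i\xi_i'\Big)\le1-\delta\Big)\le k\,e^{-N\delta^2/(3s)}.\tag6$$

**Lemma 4.3.** *Let $F$ be measurable and finite on the matrices of rank $m$, and suppose that $\mathbb E(F(C^+)-F(C))^2$ is bounded on this set.*

1. *If $C_0$ has rank $m$, then $L^{-1}F(C_L)-\langle DF\rangle_L\to0$ almost surely.*
2. *If $\nu$ is an invariant probability carried by the matrices of rank $m$, then $\nu(DF)=0$.*

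*Moreover, almost surely every weak limit point of $L^{-1}\sum_{\ell<L}\delta_{C_\ell}$ is invariant.*

*Proof.* The first claim is the strong law for martingales whose increments have bounded variance. For the second, truncate $F$ at $\pm M$. The increments of the truncation have mean zero under $\nu$ and are dominated by those of $F$, so we may let $M\to\infty$. The last claim follows from the first, applied to a countable dense family of continuous functions, and from the Feller property. ∎

## 5 A stochastic Riccati inequality

This section proves Theorem 3.1. Put
$$\omega_i=z_i/|z_i|,\qquad\Omega=\frac dN\sum_i\omega_i\omega_i',\qquad1+\epsilon=\frac1d\,\mathbb E\,\mathrm{tr}\,\Omega^{-1}.$$
The Wishart matrix $\mathsf W=N^{-1}\sum_iz_iz_i'$ has conditional mean $\Omega$ given the $\omega_i$. Since the trace of the inverse is convex and $\mathbb E\mathsf W^{-1}=\frac N{N-d-1}I$, we have
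$$\epsilon\le\frac{d+1}{N-d-1}.\tag7$$

Given $x\in\mathbb R^d$, let $y=\Omega^{-1}x$, so that $x=\frac dN\sum_i(\omega_i'y)\,\omega_i$. By the Cauchy–Schwarz inequality, for every vector $v$,
$$(x'v)^2\le\Big(\frac{d^2}N\sum_i(\omega_i'C\omega_i)(\omega_i'y)^2\Big)\,v'Tv.$$
Take $v=T^{-1}x$ and then expectations. This gives
$$\mathbb E\,T^{-1}\preceq\mathcal L(C):=d^2\,\mathbb E\big[(\omega_1'C\omega_1)\,\Omega^{-1}\omega_1\omega_1'\Omega^{-1}\big].$$

The map $\mathcal L$ is linear on symmetric matrices and commutes with orthogonal conjugation. Hence $\mathcal L(C)=a\,\mathrm{tr}(C)I+bC$ for some scalars $a,b$. By exchangeability,
$$\mathbb E|\Omega^{-1}\omega_1|^2=1+\epsilon,\qquad\mathbb E(\omega_1'\Omega^{-1}\omega_1)=1.$$
Computing $\mathrm{tr}\,\mathcal L(I)$, and then the trace of $\mathcal L$ as an operator, we find
$$a+\frac bd=1+\epsilon,\qquad ad+b\,\frac{d(d+1)}2=d^2\,\mathbb E(\omega_1'\Omega^{-1}\omega_1)^2\ge d^2.$$
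Eliminating $b$ yields
$$a\le\frac d{d+2}\Big(1+\frac{d+1}{d-1}\,\epsilon\Big).$$

By (1) we have proved that
$$\mathbb E\big[(C^+)^{-1}\big]\preceq a\,C^{-1}+b\,I.$$
This is a Riccati inequality in information form. Taking traces gives $\mathbb E\Delta(C^+)\le a\,\Delta(C)+\epsilon$.

If $N\ge(d+3)^2$, then
$$N-d-1\ge d^2+3d+4+\frac4{d-1}=\frac{d(d+1)^2}{d-1}.$$
By (7), this implies $a\le(d+1)/(d+2)$. Iterating the inequality ends the proof. ∎

## 6 Generalised sample variances

In Sections 6 and 7 we take $r_0$ large. In particular $d\ge20$ and $20\le K\le N/2$.

### 6.1 Raw moment estimates

**Lemma 6.1.** *Let $k\le K$, and let $C$ have rank at least $k$. For every set $S$ of size $k$,*
$$\mathbb E(\log\det T_{SS})^2\le\iota N^4,\qquad\mathbb E\log^2\big(e_k(C^+)/e_k(C)\big)\le\iota N^4.$$

*Proof.* Let $Z=\max_i|\log(z_i'Cz_i)|$. Then $e^{-Z}\mathsf W\preceq T\preceq e^Z\mathsf W$. We have $Q\ge z_1^2/N$, $\mathbb EQ=1$ and $\log_+^2x\le x$. Hence $\mathbb EZ^2\le\iota N\log^2N$.

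The determinant of $\mathsf W_{SS}$ is a product of independent variables $\chi^2_{N-j}/N$, with $0\le j<k$. This proves the first estimate, and shows that $\mathbb E\det\mathsf W_{SS}\le1$.

By (2) and Jensen's inequality,
$$\mathbf E_k\log\det T_{SS}\le\log\frac{e_k(C^+)}{e_k(C)}\le kZ+\log\mathbf E_k\det\mathsf W_{SS}.\tag8$$
The second estimate follows, again using $\log_+^2x\le x$. ∎

### 6.2 A Lyapunov function

**Proposition 6.2.** *There are universal constants $c,\epsilon_0>0$ such that $V=\log_+(e^c\epsilon_0/e_{20})$ satisfies*
$$DV\le-c\,1_{\mathcal G^c}+\iota e^{-N/\iota}$$
*on the matrices of rank at least $20$.*

*Proof.* Let $k=20$. For $\eta\in(0,1]$ put
$$\theta_j^\eta=\mathbb E\frac{z_j^2}{Q+\eta}=\int_0^\infty\frac{e^{-\eta t}\Lambda(t)}{1+2t\lambda_j}\,dt.$$
These numbers increase with $j$. Among sets of size $k$, the sum $\sum_{j\in S}\log\theta_j^\eta$ is therefore smallest for $S=\{1,\dots,k\}$. Jensen's inequality gives $1/\theta_j^\eta\le1+2\lambda_j+\eta$, so this sum is at least $-2-k\eta$.

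For a second bound, write $(z_1,\dots,z_k)=\varrho\,\omega$ in polar coordinates. For $j\le k$,
$$\theta_j^\eta=\mathbb E\,\frac{\omega_j^2}{\sum_{i\le k}\lambda_i\omega_i^2+\varrho^{-2}\big(\eta+\sum_{i>k}\lambda_iz_i^2\big)}.$$
Jensen's inequality for the probability $k\omega_j^2\,d\mathbb P$ gives
$$\frac1{\theta_j^\eta}\le\frac k{k+2}(1+2\lambda_j)+\frac k{k-2}(t_k+\eta).$$
When $t_{k-1}=\eta=0$, the product of the right-hand sides over $j\le k$ is at most
$$\Big(1+\frac2k\Big)^{-k}\Big(1+\frac2{k-1}\Big)^{k-1}<1.$$
By Lemma 4.1, $t_{k-1}\le(k!e_k)^{1/k}$. By uniform continuity, we can therefore choose universal $c\in(0,1/2]$, $\eta$ and $\epsilon_1$ such that, for every $S$ of size $k$,
$$\sum_{j\in S}\log\theta_j^\eta\ge g(C)+c,\qquad g(C):=\begin{cases}c&\text{if }e_k\le\epsilon_1,\\-3&\text{otherwise.}\end{cases}$$

Adding $\eta$ to the denominators in (1) decreases $T_{SS}$. Apply (6) to $\xi=\big(z_j/\sqrt{\theta_j^\eta(Q+\eta)}\big)_{j\in S}$, with $s=\iota$ and $(1-\delta)^k=e^{-c}$. We find that $\log\det T_{SS}\ge g(C)$ outside an event of probability at most $\iota e^{-N/\iota}$. By Lemma 6.1, the Cauchy–Schwarz inequality and (8), the variable
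$$\zeta=\Big(g(C)-\log\frac{e_k(C^+)}{e_k(C)}\Big)_+$$
satisfies $\mathbb E\zeta\le\iota e^{-N/\iota}$.

Take $\epsilon_0=e^{-3-c}\epsilon_1$. In both cases of the definition of $g$ we have $V(C^+)\le(V(C)-c)_++\zeta$. Since $V>c$ outside $\mathcal G$, the proposition follows. ∎

### 6.3 Perturbation analysis

**Proposition 6.3.** *If $1\le k\le K$ and $C$ has rank at least $k$, then*
$$D\log e_k=k\alpha-2+2\rho_k-\frac{k^2}{2N}+O\big(q+N^{-1/2}+N^2\,1_{\mathcal G^c}\big).$$

*Proof.* Outside $\mathcal G$ this follows from Lemma 6.1. Assume that $C\in\mathcal G$.

*Upper bound.* By the Cauchy–Binet formula and independence,
$$\mathbb E\det T_{SS}=\prod_{j<k}\Big(1-\frac jN\Big)\prod_{j\in S}\theta_j.$$
Jensen's inequality, (2) and (3) then give
$$D\log e_k\le-\frac{k(k-1)}{2N}+k\alpha+\log\mathbf E_ke^{-2\tau(S)}+O(q).$$
Since $0\le\tau(S)\le1$, Lemma 4.1 shows that the logarithm equals $-2(1-\rho_k)+O(q)$.

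*Lower bound.* Fix $S$. Let $\xi=\big(z_j\sqrt{w/\theta_j}\big)_{j\in S}$, and let $\xi_i$ be the copy built from $z_i$. Put
$$Y_i=\xi_i\xi_i'-I,\qquad M=\frac1N\sum_iY_i.$$
The $Y_i$ are centred, and $\det T_{SS}=\det(I+M)\prod_{j\in S}\theta_j$. In view of (8), (3) and Lemma 4.1, it suffices to prove
$$\mathbb E\log\det(I+M)\ge-\frac{k^2}{2N}-\iota(q+N^{-1/2}).\tag9$$

We have $\theta_j\ge1/3$ and $\mathbb Ew^8\le\iota$. Hölder's inequality gives
$$\mathbb E|\xi|^8\le\iota k^4,\qquad\mathbb EY_1^2\preceq\mathbb E(|\xi|^2\xi\xi')\preceq\iota kI.$$
From $w^2=\int_0^\infty te^{-tQ}dt$ we also get $\mathbb E(w^2z_i^2z_j^2)\le(1+2\delta_{ij})\,\mathbb Ew^2$. By Lemma 4.2,
$$\mathbb E|\xi|^4\le(1+\iota q)\big((k+2)^2+18k\big).$$
Using $k\le4\sqrt N$ and $Y_i\succeq-I$, we obtain
$$\begin{aligned}
\mathbb E\,\mathrm{tr}\,M^2&\le N^{-1}\mathbb E|\xi|^4\le k^2/N+\iota(q+N^{-1/2}),\\
\mathbb E\,\mathrm{tr}\,M^3&=N^{-2}\,\mathbb E\,\mathrm{tr}\,Y_1^3\ge-k/N^2,\\
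\mathbb E\,\mathrm{tr}\,M^4&\le N^{-3}\,\mathbb E\,\mathrm{tr}\,Y_1^4+3N^{-2}\,\mathrm{tr}\,(\mathbb EY_1^2)^2\le\iota N^{-1/2}.
\end{aligned}$$
The last line uses $\mathrm{tr}(Y_1Y_2Y_1Y_2)\le\mathrm{tr}(Y_1^2Y_2^2)$.

The polynomial $\psi(x)=x-x^2/2+x^3/3-x^4$ is at most $1$ on $\mathbb R$, and at most $\log(1+x)$ for $x\ge-1/2$. By (6), the event $M\succeq-I/2$ fails with probability $p\le ke^{-N/(\iota k)}$. Using Lemma 6.1 on the failure event, we get
$$\mathbb E\log\det(I+M)\ge\mathbb E\,\mathrm{tr}\,\psi(M)-kp-\iota N^2\sqrt p.$$
The last two terms are $O(N^{-1/2})$. Together with the moment bounds, this proves (9). ∎

## 7 Long depth behaviour

We now average Proposition 6.3 along the chain. Decomposing an occupation measure over the boundary of the state space is a standard device in the theory of stochastic persistence [1].

### 7.1 Proof of Theorem 3.2

Lemma 6.1 allows us to apply Lemma 4.3 to $V$ and to $\log e_k$ for $k\le d\wedge K$. Fix a trajectory on which the conclusions of Lemma 4.3 hold.

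Any sequence of depths $L\to\infty$ has a subsequence along which the occupation measures converge to an invariant probability $\nu$, and $L^{-1}\log e_k(C_L)$ converges to some $\Gamma_k$ for each $k\le d\wedge K$. It suffices to estimate $\nu(q)$, $\nu(\rho_k)$ and $\Gamma_k$. By Lemma 4.1, $0=\Gamma_1\ge\Gamma_2\ge\cdots$.

*Step 1: balance equations.* Since $V\ge0$, Proposition 6.2 gives $\limsup_L\langle1_{\mathcal G^c}\rangle_L\le\iota e^{-N/\iota}$. The set $\mathcal G^c$ is open, so $\nu(\mathcal G^c)\le\iota e^{-N/\iota}$ as well. The functions $\alpha$, $q$ and $\rho_k$ are continuous. Hence Proposition 6.3 yields
$$\Gamma_k=k\,\nu(\alpha)-2+2\nu(\rho_k)-\frac{k^2}{2N}+O\big(\nu(q)+N^{-1/2}\big).\tag{10}$$
Integrating (4) and using $\nu(Dq)=0$, we get
$$2\nu(q)\le\nu(\alpha)+O(1/N).\tag{11}$$

Now let $\nu_m$ be any invariant probability carried by the matrices of rank $m\ge20$. The second part of Lemma 4.3 and Proposition 6.2 give $\nu_m(\mathcal G^c)\le\iota e^{-N/\iota}$. Therefore (11) holds for $\nu_m$. So does (10), with left-hand side zero, for every $k\le m\wedge K$.

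*Step 2: an upper bound on $\nu(\alpha)$.* Put
$$f(m)=\frac2m+\frac m{2N}.$$
Since $r^2\le4N$, we have $f(r)\le4/r$ and $N^{-1/2}\le2/r$. Take $k=r$ in (10), and use $\Gamma_r\le0$, $\rho_r\ge0$ and (11). This gives $(r-\iota)\,\nu(\alpha)\le rf(r)+\iota/r$. For $r_0$ large, it follows that
$$\nu(\alpha)\le f(r)+O(r^{-2}),\qquad\nu(q)=O(1/r).$$

*Step 3: a lower bound on $\nu(\alpha)$.* The chain preserves the rank. Hence $\nu$ is a mixture of invariant probabilities $\nu_m$ carried by the ranks $m\le d$. The ranks $m<20$ lie in $\mathcal G^c$, so their total weight is exponentially small in $N$.

Fix $m\ge20$ and suppose that $\nu_m(\alpha)\le f(r)$. By (11),
$$1/m\le\nu_m(q)\le3/r.$$
Thus $m\ge r/3$, and the error in (10) for $\nu_m$ is $O(1/r)$.

If $m>K$, then $r=\lfloor2\sqrt N\rfloor$. Subtract the equations (10) for $k=K$ and $k=r$, and use $\rho_K\le\rho_r$. We get
$$\nu_m(\alpha)\ge\frac{K+r}{2N}-O(1/N)=\frac3{\sqrt N}-O(1/N).$$
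This is impossible, because $f(r)=2/\sqrt N+O(N^{-3/2})$.

Hence $m\le K$. Since $\rho_m$ vanishes on the matrices of rank $m$, equation (10) with $k=m$ gives $\nu_m(\alpha)=f(m)+O(r^{-2})$. The function $f$ decreases on $(0,2\sqrt N]$ and has minimum $2/\sqrt N$. So $f(m)\ge f(r)-O(r^{-3})$ for all $m\le d$.

We have shown that $\nu_m(\alpha)\ge f(r)-O(r^{-2})$ for every $m\ge20$. As $\alpha\ge0$, Step 2 now gives
$$\nu(\alpha)=f(r)+O(r^{-2}).\tag{12}$$

*Step 4: conclusion.* Put
$$\Pi(k)=1-\frac{kf(r)}2+\frac{k^2}{4N}=\Big(1-\frac kr\Big)\Big(1-\frac{kr}{4N}\Big).$$
Since $d\wedge K\le3r$, equations (10) and (12) give
$$\Gamma_k=2\nu(\rho_k)-2\Pi(k)+O(1/r)\qquad(k\le d\wedge K).\tag{13}$$
At $k=r$ we have $\Pi(r)=0$, $\Gamma_r\le0$ and $\nu(\rho_r)\ge0$. So both $\Gamma_r$ and $\nu(\rho_r)$ are $O(1/r)$.

For $k\le r$, monotonicity gives $\Gamma_k=O(1/r)$, and then (13) proves assertion 2. For $k>r$, monotonicity gives $\nu(\rho_k)=O(1/r)$. In that case $r=\lfloor2\sqrt N\rfloor$, so $2\Pi(k)=(k-r)^2/(2N)+O(1/r)$. This proves assertion 3.

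Finally, (11) and (12) give $\nu(q)\le f(r)/2+O(r^{-2})$. Conversely, Lemma 4.1 and assertion 2 with $k=\lceil\sqrt r\rceil$ give
$$\nu(q)\ge\frac{1-\nu(\rho_k)}k=\frac{f(r)}2-\frac k{4N}+O\Big(\frac1{kr}\Big)=\frac{f(r)}2+O(r^{-3/2}).$$
This proves assertion 1. ∎

### 7.2 Proof of Corollary 3.3

For $k>r$,
$$\lambda_k^{\,k-r}\le\lambda_{r+1}\cdots\lambda_k\le\binom dr\frac{e_k}{e_r}.$$
By assertion 3 of Theorem 3.2,
$$\limsup_\ell\frac1\ell\log\lambda_k(C_\ell)\le-\frac{k-r}{2N}+\frac\iota{r(k-r)}.$$
Here $r=\lfloor2\sqrt N\rfloor$, so the second claim follows when $k-r\ge\iota\sqrt r$. It implies the upper bound in the first claim.

For $k\le r$ we have $\Pi(k)\ge(1-k/r)^2$. Thus $\liminf_L\langle\rho_k\rangle_L>0$ whenever $k\le r-\iota\sqrt r$. Since $\rho_k\le(k+1)d\,\lambda_{k+1}$, the eigenvalue $\lambda_{k+1}(C_\ell)$ does not tend to zero. This completes the first claim.

The estimate of $1/\langle q\rangle_L$ is assertion 1 of the theorem. The lower bound on $\langle1/q\rangle_L$ follows by Jensen's inequality. If all but $m$ eigenvalues tend to zero, then $\liminf_\ell q(C_\ell)\ge1/m$, which gives the upper bound. ∎

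## Appendix

### Proof of Theorem 3.4

The vector $u$ is symmetric in law, has unit length and has zero sum. Writing $|u|_1$ for its $\ell^1$ norm, we have
$$\mathbb E|Gu_+|^2=\frac12-\frac{\mathbb E|u|_1^2}{4n}\ge\frac14.$$

Let $v$ be the first column of $G$, normalised to unit length. For $p\in[0,1]$ put
$$C(p)=p\,vv'+\frac{1-p}{n-2}\,(G-vv').$$
These are exactly the positive semidefinite matrices of trace one that annihilate $\mathbf 1$ and are invariant under permutations of $\{2,\dots,n\}$. The map $\Psi$ commutes with permutations. Hence $\Psi(C(p))=C(F_n(p))$, where $F_n$ is continuous and
$$F_n(p)=\frac{\mathbb E(v'u_+)^2}{\mathbb E|Gu_+|^2},\qquad\mathbb E(v'u_+)^2=\frac12\,\mathbb Eu_1^2+O(n^{-1/2}).$$

Fix $p\in(0,1)$, and let $g,g_2,g_3,\dots$ be independent standard Gaussian variables. We can realise $h$ as
$$h=\sqrt p\,g\,v+\sqrt{\frac{1-p}{n-2}}\;(0,\,g_2-\bar g,\dots,g_n-\bar g)',$$
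where $\bar g$ is the mean of $g_2,\dots,g_n$. As $n\to\infty$, almost surely,
$$h_1^2\to pg^2,\qquad|h|^2\to pg^2+1-p,\qquad|h|_1^2/n\to2(1-p)/\pi.$$
By bounded convergence,
$$F_n(p)\to F(p):=\frac{m(p)}{1-(1-m(p))/\pi},\qquad m(p):=\mathbb E\,\frac{pg^2}{pg^2+1-p}.$$

Jensen's inequality for the probability $g^2\,d\mathbb P$ gives $m(p)\ge p/(1+2p)$. Therefore
$$F(1/10)\ge\frac1{12-11/\pi}>\frac19.$$
On the other hand,
$$1-F(p)\ge\Big(1-\frac1\pi\Big)(1-m(p))\ge\frac12\Big(1-\frac1\pi\Big)\,\mathbb P(g^2\le1-p).$$
The right-hand side is of order $\sqrt{1-p}$ as $p\to1$. So $F(p_1)<p_1$ for some $p_1\in(1/10,1)$.

For large $n$ we thus have $F_n(1/10)>1/10$ and $F_n(p_1)<p_1$. By continuity, $F_n$ has a fixed point $p_n\in(1/10,p_1)$. The matrix $C(p_n)$ has the stated properties. ∎
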